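\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}

\title{Sliding Cameras in Orthogonal Polygons with Few Holes:\\
Fixed-Parameter Tractability and a\\ Near-Linear-Time Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sliding camera moves along an axis-parallel segment in an orthogonal polygon and looks at right angles to that segment. We study how to guard a polygon with $n$ vertices and $h$ holes using the fewest cameras. We show that one can decide in time $2^{O(k)}n\log n+(h+2)^{O(k)}$ whether $k$ cameras suffice. Next, we give a deterministic $(1+\eps)$-approximation in time $2^{O((h+1)/\eps^3)}n\log n$. In particular, on all simple orthogonal polygons the problem is fixed-parameter tractable and has an approximation scheme that runs in near-linear time. Both algorithms rest on one decomposition, which also shows that the crossing graph of the possible cameras has twin-width $O(h+1)$. Finally, we prove that the problem is W[1]-hard when the number of holes is unrestricted. Under the Exponential Time Hypothesis, the exponent in the term $(h+2)^{O(k)}$ is optimal up to a logarithmic factor.
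\end{abstract}

\section{Introduction}
\label{sec:intro}

How many guards are needed to watch every point of a polygon $P$? For simple polygons and stationary guards, Chv\'atal~\cite{chvatal} determined the worst case in terms of the number $n$ of vertices. Finding the optimum for a given polygon is much harder. The problem is NP-hard~\cite{leelin}, and Bonnet and Miltzow~\cite{bonnetmiltzow} proved that it is W[1]-hard when parameterized by the number $k$ of guards, even without holes. Under standard assumptions, this excludes an exact algorithm with running time $f(k)n^{O(1)}$. It also excludes an \emph{efficient approximation scheme}, that is, a $(1+\eps)$-approximation with running time $f(\eps)n^{O(1)}$.

\paragraph{Sliding Cameras.}
Katz and Morgenstern~\cite{katzmorg} proposed the following model for orthogonal polygons. A \emph{sliding camera} is a horizontal or vertical segment $s\subseteq P$. It sees a point $p$ if some segment in $P$ perpendicular to $s$ joins $p$ to $s$. The \emph{Minimum Sliding Cameras} problem (MSC) asks for a smallest set of cameras that together see all of $P$.

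If all cameras must be parallel, the problem is polynomial on simple polygons~\cite{katzmorg}, and in fact takes linear time~\cite{gyorimezei}. With both directions allowed, it is NP-hard on polygons with holes~\cite{durocher} and takes linear time on monotone polygons~\cite{deberg}. Biedl, Chan, Lee, Mehrabi, Montecchiani and Vosoughpour~\cite{biedl} gave a constant-factor approximation for all orthogonal polygons. They also gave an exact algorithm for polygons whose pixelation has bounded treewidth; see~\cite{biedlmehrabi} for extensions. This treewidth is unbounded already for simple polygons.

Biedl et al.\ asked whether one can obtain an approximation scheme by splitting the polygon into tractable parts, as in Baker's method~\cite{baker}. They identified the obstacle: a camera sees pixels that are arbitrarily far apart. Bandyapadhyay and Basu Roy~\cite{bandy} later gave a local-search approximation scheme for MSC on simple polygons, in which the exponent of $n$ grows with $1/\eps$. They also showed that their local search fails on polygons with holes. To our knowledge, neither a fixed-parameter algorithm nor an efficient scheme has been given for MSC on simple polygons, and no scheme at all for polygons with one hole.

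\paragraph{Our Results.}
Let $h$ be the number of holes and $\OPT$ the size of an optimal solution. We prove the following, with no assumption on treewidth or general position. All algorithms are deterministic.
\begin{enumerate}
\item If $\OPT\le k$, an optimal solution can be found in time $2^{O(k)}n\log n+(h+2)^{O(k)}$ (Theorem~\ref{thm:exact}).
\item A solution of size $(1+\eps)\OPT+O((h+1)/\eps^2)$ can be found in time $2^{O(1/\eps^3)}n\log n$ (Theorem~\ref{thm:approx}). Hence MSC has an $O(n\log n)$-time approximation scheme for every fixed $h$, and a polynomial-time scheme for $h=O(\log n)$ (Corollary~\ref{cor:eptas}).
\item The crossing graph of the possible cameras has twin-width $O(h+1)$. So every guarding problem expressible in first-order logic on this graph is fixed-parameter tractable in $h$ and the length of the formula (Theorem~\ref{thm:tww} and Corollary~\ref{cor:fo}).
\item With unrestricted $h$, MSC is W[1]-hard. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $f(k)n^{o(k/\log k)}$ (Theorem~\ref{thm:hard}).
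\end{enumerate}

The main idea is to measure distance differently. We cut the boundary of $P$ into intervals and group the cameras into \emph{bundles} by where they end. Two bundles that end in different intervals cross either completely or not at all, so one camera from each bundle takes care of all such crossings. What remains is local in a graph of bounded degree. This graph has genus at most $h$, because the horizontal cameras can be drawn on the front of the polygon and the vertical ones on its back. The problem can therefore be split by separators after all.

Several ingredients come from earlier work. The graph formulation is essentially that of~\cite{biedl,gyorimezei}. Merging neighbouring intervals under a sparsity bound follows Guillemot and Marx~\cite{guillemot}. Dynamic programming over small connected sets of parts is due to Bonnet et al.~\cite{tww3}, who used it for independent and dominating sets. For $h=0$ the crossing graph is a bipartite circle graph, so in that case bounded twin-width also follows from Hlin\v{e}n\'y and Pokr\'yvka~\cite{hlineny}; with~\cite{tww1}, this would give fixed-parameter tractability with a much worse dependence on $k$. Domination in bipartite circle graphs, a related problem, is studied in~\cite{abuaffash}.

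\section{Preliminaries}
\label{sec:prelim}

The polygon $P$ is closed, connected and orthogonal. Its boundary consists of $h+1$ pairwise disjoint simple cycles with $n$ vertices in total. We write $[N]=\{1,\dots,N\}$.

\paragraph{The Crossing Graph.}
Every point of $P$ lies on exactly one maximal horizontal segment of $P$ and exactly one maximal vertical segment. Such segments may run along the boundary. We may assume that every camera is maximal. A camera $s$ then sees $p$ if and only if it meets the maximal segment through $p$ that is perpendicular to $s$.

Remove from $P$ the maximal horizontal segments that contain a vertex. This leaves $O(n)$ rectangles, and all maximal horizontal segments in one rectangle meet the same maximal vertical segments. Keep the removed segments and one segment from each rectangle. Do the same vertically. We call the kept segments \emph{chords} and denote their set by $\C$. Two sweeps compute $\C$ in $O(n\log n)$ time.

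The \emph{crossing graph} $G$ has vertex set $\C$, and two chords are adjacent if they are perpendicular and meet. We never store $G$. Adjacency can be tested in constant time, and all degrees can be found by sweeping in $O(n\log n)$ time. For $S\subseteq\C$, let $N(S)$ be the set of chords adjacent to some member of $S$. We say that $S$ \emph{guards} an edge $xy$ of $G$ if $x\in N(S)$ or $y\in N(S)$.

\begin{lemma}
\label{lem:graph}
Some optimal solution is a subset of $\C$. A set $S\subseteq\C$ sees all of $P$ if and only if it guards every edge of $G$.
\end{lemma}
\begin{proof}
Replacing a maximal segment by the chord of its rectangle does not change which perpendicular maximal segments it meets. In particular, it does not change what a camera sees. The two maximal segments through a point $p$ are replaced by the ends of an edge $xy$, and $S$ sees $p$ exactly if it guards $xy$. Conversely, every edge arises from the point where its two chords meet.
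\end{proof}

\paragraph{Chords as Arcs.}
To avoid degenerate contacts, let $D=P+[-\delta,\delta]^2$ for a sufficiently small $\delta>0$, and lengthen each chord by $\delta$ at both ends. Then $D$ is a disk with $h$ holes, and each chord is an arc that meets $\partial D$ exactly in its two \emph{ends}. Indeed, $P$ is closed, so its cross-section along a line contains the projections of all sufficiently close parallel cross-sections. A lengthened chord is therefore maximal in $D$. All ends are distinct. Adjacent chords cross exactly once, and non-adjacent chords are disjoint.

Fix one of the two directions. Its chords cut $D$ into \emph{faces}. These chords and $\partial D$ form a connected set: for example, a horizontal chord runs to the left from a leftmost edge of each hole. So every face is a disk. The \emph{dual graph} of the direction has a node for each face and an edge for each chord. It is connected, and by Euler's formula it has $h-1$ more edges than nodes. Both dual graphs are obtained by sorting the ends along $\partial D$.

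\section{Bundles of Chords}
\label{sec:bundles}

In this section we construct a sequence of ever coarser partitions of $\C$. In each of them, every part crosses all but a constant number of other parts completely or not at all.

\paragraph{Markings.}
A \emph{marking} $M$ is a finite set of points of $\partial D$, called \emph{marks}. It avoids the ends of chords and has at least one mark on each boundary cycle, so $|M|\ge h+1$. The marks cut $\partial D$ into $|M|$ \emph{intervals}.

Fix a direction. Call a node of its dual graph \emph{marked} if the boundary of its face contains a mark. Repeatedly remove unmarked leaves, and call what remains the \emph{core}. We form two kinds of \emph{bundles}.
\begin{itemize}
\item A chord outside the core cuts off a tree of unmarked faces. This is a disk bounded by the chord and a piece of one interval $I$. All such chords with the same $I$ form one bundle, a \emph{pocket}.
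\item A \emph{branch node} of the core is a node that is marked or has degree at least three. The branch nodes split the edges of the core into paths, possibly closed. The chords of one path form a bundle, a \emph{ribbon}. Any two chords of a ribbon bound a disk together with two mark-free pieces of $\partial D$.
\end{itemize}
Doing this for both directions partitions $\C$. All chords of a bundle have their ends in the same one or two intervals, and we say that the bundle \emph{touches} these intervals. Two bundles are \emph{near} if they touch a common interval; in particular, each bundle is near itself. Two sets of chords are \emph{homogeneous} if $G$ has either all possible edges between them or none. In the first case they are \emph{complete} to each other.

\begin{lemma}
\label{lem:bundles}
There are at most $14|M|$ bundles. Any two bundles that are not near are homogeneous.
\end{lemma}
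\begin{proof}
Suppose that one direction has $e$ ribbons. The core is connected and has $h-1$ more edges than nodes, so it has $e+1-h$ branch nodes. At most $|M|$ of these are marked. The others have degree at least three, so there are at most $2e/3$ of them. Hence $e\le 3(|M|+h-1)\le 6|M|$. There are also at most $|M|$ pockets per direction, which gives the bound.

Now let $X$ and $Y$ be bundles that are not near, and let $y\in Y$. No end of $y$ lies in an interval touched by $X$. If $X$ is a pocket, then $y$ cannot cross any $x\in X$, since it could neither end in nor leave the disk cut off by $x$. If $X$ is a ribbon and $x,x'\in X$, then $y$ cannot end in the disk between $x$ and $x'$, so it crosses both or neither. Thus every chord of $Y$ is adjacent to all or none of $X$. The same holds with $X$ and $Y$ exchanged, and the claim follows.
\end{proof}

\begin{lemma}
\label{lem:delete}
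Delete a mark that is not alone on its cycle, and let $I$ be the resulting merged interval. Every new bundle is a union of old bundles, and a new bundle that does not touch $I$ is an old bundle.
\end{lemma}
\begin{proof}
Chords outside the core stay outside, so an old pocket lies in a new pocket. An old ribbon either stays in the core as part of one ribbon, or leaves the core entirely and joins one pocket. This proves the first claim.

A chord that leaves the core cuts off a disk containing the deleted mark, so it joins the pocket of $I$. Two old pockets merge only at $I$. Two old ribbons merge only at a former branch node. That node either carried the deleted mark or lost an edge leading to it. In both cases the deleted mark lies on one side of the new ribbon, which therefore touches $I$.
\end{proof}

\paragraph{The Merging Process.}
The \emph{load} of an interval is the number of bundles that touch it. Set $d=112$. Start with one mark between every two consecutive ends, so that each chord is a bundle by itself and each load is $1$. During the process, some marks may be declared \emph{frozen}. A mark is \emph{eligible} if
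\begin{itemize}
\item it is not frozen,
\item it is not alone on its cycle, and
\item the loads of the two intervals that it separates sum to at most $d$.
\end{itemize}
As long as there is an eligible mark, pick one and either delete it or freeze it. Each application will say how to make this choice.

During the process we maintain the following data. For each bundle, we store one of its chords, its size, the intervals it touches, and the sum of the $G$-degrees of its chords. For each pair $X,Y$ of near bundles, we store the number $e(X,Y)$ of edges between them.

\begin{lemma}
\label{lem:process}
The process has $O(n)$ steps, and all loads stay at most $d$. If it freezes $F$ marks, then it ends with $|M|\le 2(h+1+F)$. The data can be maintained in total time $O(n\log n)$.
\end{lemma}
\begin{proof}
Each mark is picked at most once. By Lemma~\ref{lem:delete}, a deletion creates an interval of load at most $d$ and increases no other load.

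At the end, the loads sum to at most $28|M|$ by Lemma~\ref{lem:bundles}. Each interval borders at most two marks. So at most $56|M|/d=|M|/2$ marks fail the load condition. Every other mark is frozen or alone on its cycle, whence $|M|\le |M|/2+F+h+1$.

We store each core with its ribbons contracted to single edges. A deletion unmarks at most one node of this graph. It causes at most one removal of a leaf and at most one suppression of a node of degree two. Only the $O(1)$ bundles touching $I$ change, so only $O(1)$ marks can change their eligibility. A new value $e(X,Y)$ is a sum over $O(1)$ pairs of old bundles. Each term is either stored already or, by Lemma~\ref{lem:bundles}, determined by the two sizes and one adjacency test.
\end{proof}

The \emph{near graph} has the bundles as vertices and joins distinct bundles that are near. Throughout the process, it has maximum degree less than $2d$.

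\paragraph{Twin-Width.}
A graph has \emph{twin-width} at most $t$ if its vertices can be merged, two parts at a time, from singletons into one part, so that at all times each part is homogeneous to all but at most $t$ other parts~\cite{tww1}. Such a sequence of merges is a \emph{$t$-sequence}.

\begin{theorem}
\label{thm:tww}
The crossing graph of an orthogonal polygon with $h$ holes has twin-width $O(h+1)$. A corresponding sequence can be computed in $O(n\log n)$ time.
\end{theorem}
\begin{proof}
Run the process without freezing. In one step, each new bundle is a union of at most $d$ old ones, which we merge in any order. Every intermediate part lies in a new bundle. It is homogeneous to all parts in new bundles not near that one, which leaves at most $2d^2$ exceptions. At the end at most $28(h+1)$ bundles remain, and we merge them arbitrarily.
\end{proof}

Bonnet, Kim, Thomass\'e and Watrigant~\cite{tww1} showed that, given an $m$-vertex graph with a $t$-sequence, a first-order sentence $\varphi$ can be evaluated in time $f(|\varphi|,t)\,m^{O(1)}$ for a computable function $f$. We obtain:

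\begin{corollary}
\label{cor:fo}
A first-order sentence $\varphi$ can be evaluated on the crossing graph in time $f(|\varphi|,h)\,n^{O(1)}$ for a computable function $f$.
\end{corollary}

By Lemma~\ref{lem:graph}, this covers guarding with $k$ cameras. It also covers variants, such as requiring the $k$ tracks to form a connected set, or allowing each line of sight a bounded number of right-angle turns. The function $f$ is enormous, however, so we now treat MSC directly.

\section{An Exact Algorithm}
\label{sec:exact}

In this section we run a dynamic program along the merging process. Fix a budget $\kappa\ge1$.

\paragraph{Types.}
Consider the bundles at some moment, and let $S\subseteq\C$. The \emph{support} of $S$ is the set of bundles that contain a member of $S$. We say that $S$ \emph{dominates} a bundle $X$ if $X\subseteq N(S)$. It \emph{guards} a pair of bundles if it guards every edge between them. The \emph{type} of $S$ consists of its support, the bundles it dominates, and the pairs it guards.

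Call $S$ \emph{close} to $X$ if some bundle in its support is near $X$. Lemma~\ref{lem:bundles} gives two facts.
\begin{itemize}
\item[(F1)] If $S$ is not close to $X$, then $N(S)$ contains all of $X$ or none of it. The first case holds exactly if some bundle in the support is complete to $X$.
\item[(F2)] If $X$ and $Y$ are not near, then $S$ guards this pair exactly if no edge joins $X$ to $Y$, or $S$ dominates $X$, or $S$ dominates $Y$.
\end{itemize}

\begin{lemma}
\label{lem:types}
For a given support of size $t$, a type is determined by $O(t)$ bits. From these bits, any entry of the type can be computed in time polynomial in $t$.
\end{lemma}
\begin{proof}
For each bundle to which $S$ is close, record whether it is dominated. For each near pair containing such a bundle, record whether it is guarded. These are $O(t)$ bits, since the near graph has bounded degree. Fact (F1) decides domination for the other bundles, and (F2) then decides all pairs that are not near. For any remaining near pair, (F1) applies to both bundles. So that pair is guarded exactly if $e(X,Y)=0$ or one of its bundles is dominated.
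\end{proof}

\begin{lemma}
\label{lem:union}
Let $S_1,\dots,S_r$, with $r\ge1$, be sets whose supports are pairwise at distance more than $3$ in the near graph. Their union dominates a bundle, or guards a pair, if and only if some $S_i$ does.
\end{lemma}
\begin{proof}
At most one $S_i$ is close to a given bundle $X$. By (F1), each of the others dominates $X$ or is adjacent to no chord of $X$. This proves the claim for bundles, and by (F2) for pairs that are not near.

If $X$ and $Y$ are near, then at most one $S_i$ is close to $X$ or $Y$. Each of the other sets either dominates one of the two bundles, and then guards the pair by itself, or is adjacent to no chord of $X\cup Y$.
\end{proof}

\paragraph{The Table.}
A \emph{cluster} is a non-empty set of at most $\kappa$ bundles that is connected when we join bundles at distance at most $3$ in the near graph. Since degrees are bounded, each bundle lies in $2^{O(\kappa)}$ clusters, and these can be listed in time $2^{O(\kappa)}$.

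Consider each type whose support is a cluster and which is realized by a set of at most $\kappa$ chords. The \emph{table} stores, for each such type, one smallest set that realizes it, together with the bits of Lemma~\ref{lem:types}. We keep the table in a balanced search tree.

\begin{lemma}
\label{lem:assemble}
Given the table and a set $T$ of at most $\kappa$ bundles, one can list, in time $2^{O(\kappa)}\log n$, a family of sets with support $T$, together with their types, such that the following holds. For every $S$ with support $T$ and $|S|\le\kappa$, some listed set has the same type as $S$ and size at most $|S|$.
\end{lemma}
\begin{proof}
The case $T=\emptyset$ is trivial. Otherwise split $T$ into its maximal clusters $T_1,\dots,T_r$. List all unions of one table entry for each $T_i$. There are $\prod_i 2^{O(|T_i|)}=2^{O(\kappa)}$ of them, and Lemma~\ref{lem:union} gives their types. Given $S$, replace its part in each $T_i$ by the table entry of the same type. This does not increase the size, and by Lemma~\ref{lem:union} it preserves the type.
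\end{proof}

\begin{lemma}
\label{lem:table}
The initial table can be built in time $O(n\log n)$. After a mark is deleted, the table can be updated in time $2^{O(\kappa)}\log n$.
\end{lemma}
\begin{proof}
Initially no two distinct bundles are near, so the table has one entry per chord.

Now let a deletion create the interval $I$. The new type of a set is determined by its old type. Indeed, a new bundle is dominated exactly if all its old parts are, and a new pair is guarded exactly if all pairs of their old parts are.

Call a new cluster \emph{affected} if it contains a bundle at distance at most $3$ from a bundle touching $I$. By Lemma~\ref{lem:delete}, an unaffected cluster is also an old cluster, and its stored bits refer to the same bundles and pairs as before. Its entries remain valid.

There are $2^{O(\kappa)}$ affected clusters $T$. For each, enumerate the sets $T'$ of at most $\kappa$ old bundles that lie within the bundles of $T$ and meet every one of them. There are at most $2^{d\kappa}$ such sets. Apply Lemma~\ref{lem:assemble} to each $T'$ with the old table, and compute the new types of the listed sets. For each new type keep a smallest set, provided that it has at most $\kappa$ chords.

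This is correct because any set $S$ with new support $T$ and $|S|\le\kappa$ has one of the sets $T'$ as its old support. Some listed set is no larger than $S$ and has the same old type, hence the same new type. Finally, we discard the $2^{O(\kappa)}$ outdated entries.
\end{proof}

These lemmas yield our first algorithm.

\begin{theorem}
\label{thm:exact}
Given an orthogonal polygon with $n$ vertices and $h$ holes and an integer $k\ge1$, one can find an optimal set of sliding cameras, or report that $\OPT>k$, in time
\[
2^{O(k)}\,n\log n+(h+2)^{O(k)}.
\]
The running time is also bounded by $2^{O(k+h)}\,n\log n$.
\end{theorem}
\begin{proof}
Run the process without freezing, and maintain the table for $\kappa=k$. At most $28(h+1)$ bundles remain at the end. Rebuild the search tree on the entries for these bundles. Apply Lemma~\ref{lem:assemble} to every set of at most $k$ bundles. Among the listed sets of size at most $k$ that guard all pairs of bundles, return a smallest one. By Lemmas~\ref{lem:graph} and~\ref{lem:assemble}, this finds an optimal solution whenever $\OPT\le k$.

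The number of supports tried is at most $(28(h+1)+1)^k$, and also at most $2^{28(h+1)}$. Each takes time $2^{O(k)}(h+2)^{O(1)}$.
\end{proof}

\section{An Approximation Scheme}
\label{sec:approx}

We now stop the merging process earlier, when about $\eps\cdot\OPT$ bundles are left. At that point we can afford one camera in every bundle. Fix an integer $w\ge1$, which will be of order $1/\eps$, and set $\kappa=d^2w^3$.

\paragraph{Open Pairs.}
Call a bundle $X$ \emph{live} if every chord adjacent to a chord of $X$ has an end in an interval touched by $X$. Equivalently, all edges leaving $X$ go to bundles near $X$. We can test this in constant time, by comparing the degree sum of $X$ with the sum of $e(X,Y)$ over the bundles $Y$ near $X$.

An \emph{open pair} is a pair of live bundles joined by at least one edge. Its two bundles are necessarily near.

\begin{lemma}
\label{lem:helpers}
A set that contains one chord from every bundle guards all edges of $G$ except possibly edges between the two bundles of an open pair.
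\end{lemma}
\begin{proof}
If $X$ is not live, then it has an edge to some bundle $Y$ that is not near $X$. By Lemma~\ref{lem:bundles}, $Y$ is complete to $X$. So the chord taken from $Y$ dominates $X$, and guards every edge with an end in $X$.
\end{proof}

Let $Q$ be the graph whose vertices are the intervals, where two distinct intervals are adjacent if some chord has an end in each. Its maximum degree is at most $d$. Deleting a mark identifies two vertices of $Q$, so distances in $Q$ never increase during the process.

\begin{lemma}
\label{lem:genus}
The graph $Q$ embeds in the orientable surface of genus $h$.
\end{lemma}
\begin{proof}
Glue two copies of $D$ along their boundaries. This gives a closed orientable surface of genus $h$. For each edge of $Q$, pick one chord that realizes it. Draw that chord in the first copy if it is horizontal, and in the second copy if it is vertical. These arcs are pairwise disjoint. Within each interval, contract to a point a closed piece that contains all ends of chords in that interval.
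\end{proof}

The embedding can be read off from the order of the chosen ends along each interval.

\paragraph{When to Freeze.}
We maintain the table for the budget $\kappa$, together with the following invariant:
\begin{equation}
\text{every open pair can be guarded by at most $w$ chords.}
\tag{$*$}
\end{equation}
It holds initially, when each pair of bundles spans at most one edge. When the process picks a mark, we delete it tentatively and test $(*)$. If the invariant holds, we keep the deletion. Otherwise we undo the deletion and freeze the mark.

\begin{lemma}
\label{lem:freeze}
This process takes time $2^{O(\kappa)}n\log n$ and ends with $O(h+1+\OPT/w)$ intervals.
\end{lemma}
\begin{proof}
Let $I$ be the interval created by a tentative deletion. A bundle that does not touch $I$ is unchanged, and so is its liveness. We therefore need only test the $O(1)$ open pairs $\{X,Y\}$ in which $X$ touches $I$. Since $X$ and $Y$ are live, a chord that guards an edge between them lies in one of the $O(1)$ bundles near $X$ or $Y$. So Lemma~\ref{lem:assemble}, applied to all subsets of these bundles, decides whether $w$ chords suffice. With Lemma~\ref{lem:table}, this gives the time bound.

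Fix an optimal solution $S^*\subseteq\C$, and suppose that the test fails for $\{X,Y\}$. Then more than $w$ chords of $S^*$ guard some edge between $X$ and $Y$. Each of them has an end in an interval touched by $X$ or $Y$. Such an interval is within distance $2$ of $I$ in $Q$. After the deletion is undone, that end is within distance $2$ of one of the two intervals bordering the frozen mark. This remains true until the process ends, since distances never increase.

In the final graph $Q$, each interval is within distance $2$ of at most $1+d+d^2$ intervals, and each of those borders at most two marks. The chords of $S^*$ have $2\,\OPT$ ends. Hence the number $F$ of frozen marks satisfies
\[
Fw\le 4(1+d+d^2)\,\OPT .
\]
Lemma~\ref{lem:process} completes the proof.
\end{proof}

\paragraph{Splitting the Problem.}
We use two known results on graphs with $m$ vertices.
\begin{itemize}
\item If the graph is given with an embedding of genus $g$, then $O(\sqrt{gm})$ vertices whose removal leaves a planar graph can be found in $O(m+g)$ time (Djidjev and Venkatesan~\cite{djidjev}).
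\item If the graph is planar and $r\ge1$, then $O(m/\sqrt r)$ vertices whose removal leaves components with at most $r$ vertices can be found in $O(m\log m)$ time (Lipton and Tarjan~\cite{liptontarjan}).
\end{itemize}

\begin{theorem}
\label{thm:approx}
Given an orthogonal polygon with $n$ vertices and $h$ holes and $0<\eps\le1$, one can find in time $2^{O(1/\eps^3)}n\log n$ a guarding set of at most
\[
(1+\eps)\OPT+O\bigl((h+1)/\eps^2\bigr)
\]
sliding cameras.
\end{theorem}
\begin{proof}
Run the process of Lemma~\ref{lem:freeze}, and let $m$ be the final number of intervals. By Lemma~\ref{lem:genus} and the two results above, we can find a set $\Sigma$ of $O(\sqrt{hm}+m/w)$ intervals such that each component of $Q-\Sigma$ has at most $w^2$ vertices.

For each open pair, choose as its \emph{home} an interval touched by both of its bundles. An interval is the home of at most $d^2$ pairs. Suppose that a chord guards an edge of an open pair. By liveness, one of its ends lies in an interval touched by one of the two bundles. So both of its ends lie within distance $2$ of the home. We output the union of three sets.

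The first set consists of one chord from each bundle, and has size at most $14m$.

The second set contains, for each open pair whose home is within distance $2$ of $\Sigma$, at most $w$ chords that guard this pair. Such chords exist by $(*)$, and we find them as in Lemma~\ref{lem:freeze}. This set has size $O(w|\Sigma|)$.

For the third set, consider a component $K$ of $Q-\Sigma$. Let $\mathcal P_K$ be the set of remaining open pairs whose home is in $K$. Every chord that guards an edge of such a pair has both ends in intervals of $K$. It therefore lies in one of at most $dw^2$ bundles. By $(*)$, at most $w\cdot d^2w^2=\kappa$ chords suffice to guard all of $\mathcal P_K$. Applying Lemma~\ref{lem:assemble} to all subsets of these bundles, we find a \emph{minimum} set $S_K$ that guards $\mathcal P_K$, in time $2^{O(\kappa)}\log n$. The third set is $\bigcup_K S_K$.

The chords of an optimal solution that have both ends in $K$ guard $\mathcal P_K$. These sets of chords are disjoint for different components, so $\sum_K|S_K|\le\OPT$.

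By Lemmas~\ref{lem:helpers} and~\ref{lem:graph}, the output sees all of $P$. Since $2w\sqrt{hm}\le m+w^2h$, its size is at most
\[
\OPT+O\bigl(m+w\sqrt{hm}\bigr)
=\OPT+O(m+w^2h)
=\OPT+O\bigl(\OPT/w+w^2(h+1)\bigr).
\]
Take $w=\lceil c/\eps\rceil$ for a sufficiently large absolute constant $c$. Then $\kappa=O(1/\eps^3)$, which gives the running time.
\end{proof}

\begin{corollary}
\label{cor:eptas}
MSC has a $(1+\eps)$-approximation algorithm with running time $2^{O((h+1)/\eps^3)}n\log n$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:exact} with $k=\lceil c(h+1)/\eps^3\rceil$, for a sufficiently large constant $c$. Either we obtain an optimal solution, or $\OPT>k$. In the second case apply Theorem~\ref{thm:approx} with $\eps/2$. Its additive term is then at most $\eps\,\OPT/2$.
\end{proof}

\section{Hardness for Polygons with Many Holes}
\label{sec:hard}

We show in this section that the dependence on $h$ in Theorem~\ref{thm:exact} cannot be avoided. We reduce from \emph{Partitioned Subgraph Isomorphism}. The input is a pattern graph with $t$ edges and no isolated vertices, and a host graph whose vertices are partitioned into one class per pattern vertex. The task is to pick one vertex from each class so that every pattern edge is realized in the host graph. This problem is W[1]-hard with parameter $t$, as it contains Multicoloured Clique. Marx~\cite{marx2010} proved that, under ETH, it has no algorithm with running time $f(t)N^{o(t/\log t)}$, where $N$ is the input size.

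\paragraph{A System of Inequalities.}
Introduce a variable for each pattern vertex, ranging over its class. Introduce also a variable for each pattern edge, ranging over the host edges between the two classes. We may assume that all ranges are non-empty. Allowing repetitions, we index each range by $[N]$, where $N\ge2$, and we also number the host vertices by elements of $[N]$.

Each end of a chosen edge must equal the corresponding chosen vertex. Writing each equation as two inequalities, we get $O(t)$ variables $z_p\in[N]$ and $O(t)$ constraints of the form
\[
f_j(z_{p_j})\ge g_j(z_{q_j}),\qquad f_j,g_j\colon[N]\to[N].
\]

\paragraph{Groups and Comparisons.}
We encode the system by axis-parallel segments. No two of them will be collinear, and no endpoint will lie on another segment. Threshold gadgets of the following kind are standard; see, for example, \cite{marx2006}.

A \emph{group} consists of $N$ parallel segments indexed by $[N]$. Each member has a \emph{value} in $[N]$, which is its index unless we say otherwise. A \emph{comparison} $X\ge Y$ of two parallel groups consists of $N-1$ perpendicular \emph{tests}. Test $i$ crosses exactly the members of $X$ with value greater than $i$ and the members of $Y$ with value at most $i$. Suppose that one member is chosen from each group. Then every test is crossed by a chosen member if and only if the value chosen in $X$ is at least the value chosen in $Y$.

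A comparison can be drawn in two ways.
\begin{itemize}
\item \emph{Side by side.} The groups occupy neighbouring strips. Both are sorted by increasing value in the direction from $X$ to $Y$. Test $i$ starts in $X$ just after the values at most $i$, and ends in $Y$ just after the values at most $i$.
\item \emph{End to end.} The groups occupy the same strip, in any order, and enter it from opposite ends. The tests span the strip and are numbered starting from the end at which $X$ enters. In either group, a member of value $v$ stops after the tests numbered below $v$ and before those numbered $v$ or more, in the order of this numbering.
\end{itemize}

\paragraph{The Construction.}
Give each variable $z_p$ its own vertical \emph{column}, divided into a left, a middle and a right zone. The left zone contains a lower vertical group $A_p$ and an upper vertical group $A'_p$. The right zone contains a lower group $B_p$ and an upper group $B'_p$. The indices of the lower groups increase from left to right. Those of the upper groups increase from right to left.

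Add the comparisons $A'_p\ge A_p$ and $B_p\ge B'_p$ end to end. Above them, add $B'_p\ge A'_p$ side by side. Higher still, add one horizontal group $R_0$ that crosses all upper groups of all columns.

Each constraint $j\ge1$ gets its own horizontal band, placed where all members of all lower groups are present. From bottom to top, the band contains three horizontal groups $L_j$, $R_j$ and $U_j$, each sorted upwards by value.
\begin{itemize}
\item The members of $R_j$ span all columns.
\item $L_j$ is a \emph{reader} of column $p_j$, and its member $z$ has value $f_j(z)$.
\item $U_j$ is a reader of column $q_j$, and its member $z$ has value $g_j(z)$.
\end{itemize}
Here, member $z$ of a reader of column $p$ stays within that column and spans its middle zone. It crosses exactly the members of $A_p$ with index greater than $z$ and the members of $B_p$ with index less than $z$. Add the comparisons $L_j\ge R_j$ and $R_j\ge U_j$ side by side, in the middle zones of columns $p_j$ and $q_j$ respectively.

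Let $k=O(t)$ be the number of groups. For each group add $k+1$ \emph{anchors}, which are segments that cross all members of that group and nothing else. For a vertical group, the anchors lie in its zone, at otherwise unused heights where only that group is present. For a horizontal group, they lie in a middle zone that the group spans.

Let $H$ be the intersection graph of all these segments. It is connected. Indeed, $R_0$ joins the upper groups, each $R_j$ with $j\ge1$ joins the lower groups, and the end-to-end tests link the two. Every member of a reader crosses a member of a lower group, and every test and anchor crosses a member of some group.

\begin{lemma}
\label{lem:reduction}
The graph $H$ has a dominating set of size at most $k$ if and only if the system of inequalities has a solution.
\end{lemma}
\begin{proof}
Given a solution, choose member $z_p$ in the four vertical groups of column $p$ and in all its readers. Choose the member of value $f_j(z_{p_j})$ in $R_j$, and any member of $R_0$. All tests and anchors are then crossed. The chosen members of $R_0$ and $R_1$ cross all members of vertical groups. Chosen vertical segments cross all members of the groups $R_j$, $j\ge0$. Every other member of a reader of column $p$ has an index smaller or larger than $z_p$, so it is crossed by the chosen member of $A_p$ or of $B_p$.

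Conversely, take a dominating set of size at most $k$. It contains a member of each group, since otherwise it would contain all $k+1$ anchors of that group. So it contains exactly one member of each group and nothing else. In particular, all comparisons hold.

Let $a$ and $b$ be the indices chosen in $A_p$ and $B_p$. The three comparisons in column $p$ give $a\le b$. In a reader of this column, a member $z$ with $a\le z\le b$ is crossed by no chosen segment, so it must itself be chosen. Only one member of the reader is chosen, so $a=b$ and that member is $a$. Set $z_p=a$. The two comparisons in band $j$ now give $f_j(z_{p_j})\ge g_j(z_{q_j})$.
\end{proof}

Thicken each segment into a narrow rectangular \emph{corridor}. The union of the corridors is an orthogonal polygon $P$ with holes, and it has polynomial size.

A maximal camera in $P$ runs either along a corridor or across a single corridor. A camera of the second kind sees only that corridor, and can be replaced by one of the first kind. A camera along a corridor sees exactly that corridor and the corridors that cross it. Every corridor has a tip that lies in no other corridor. Therefore $\OPT$ equals the domination number of $H$. With Lemma~\ref{lem:reduction} and $k=O(t)$, this proves:

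\begin{theorem}
\label{thm:hard}
MSC on orthogonal polygons with holes is W[1]-hard when parameterized by the number $k$ of cameras. Under ETH, it cannot be solved in time $f(k)\,n^{o(k/\log k)}$ for any computable function $f$.
\end{theorem}

Since $h\le n$, this also excludes a running time of $f(k)(h+2)^{o(k/\log k)}n^{O(1)}$. Moreover, a $(1+\eps)$-approximation with $\eps=1/(2k)$ decides whether $\OPT\le k$. So for unrestricted $h$ there is no efficient approximation scheme unless FPT${}={}$W[1].

\section{Conclusion}
\label{sec:conclusion}

For every fixed number of holes, MSC can be solved exactly in time $2^{O(k)}n\log n$, and approximated within $1+\eps$ in time $2^{O(1/\eps^3)}n\log n$. Under standard assumptions, neither result extends to an unrestricted number of holes. The hidden constants are large, and we have made no attempt to reduce them.

These results do not decide whether MSC is polynomial on simple polygons, the other main question of Biedl et al.~\cite{biedl}, and they do not depend on its answer. They suggest two further questions. Can the exact algorithm for simple polygons be made subexponential in $k$? And does the approximation scheme extend to cameras with arbitrary costs, where one camera per bundle may no longer be affordable?

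\end{document}
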